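\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Breakdown for the cold two-fluid plasma equations]{Breakdown at every amplitude for the cold two-fluid \\ Euler-Maxwell and Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a pressureless plasma in $\R^3$ in which both the electrons and the ions move, coupled through either Maxwell's equations or Poisson's equation. At positive temperature, small localized irrotational disturbances are known to stay smooth forever. At zero temperature, Sengupta and Kaw predicted from one-dimensional computations that oscillations break however small they are. We prove that an irrotational finite-energy solution with compactly supported initial velocities is global only if it is an equilibrium, with no assumption of size, sign or symmetry. Without the support condition, every such solution other than an equilibrium breaks down in the future or in the past. The proof combines a Hamilton-Jacobi inequality for the sum of the two velocity potentials with a conservation law in two time variables. We also obtain a lifespan bound of optimal order which persists at low temperature, and we prove the prediction in its original one-dimensional setting.
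\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sectionintro}

A plasma of ions ($\sigma=+$) and electrons ($\sigma=-$) is described at the fluid level by
\begin{align}
&\partial_t n_\sigma + \diver(n_\sigma u_\sigma) = 0, \label{mass}\\
&m_\sigma\big(\partial_t u_\sigma + u_\sigma\cdot\nabla u_\sigma\big) + \theta_\sigma\nabla n_\sigma = \sigma\big(E + u_\sigma\times B\big), \qquad x\in\R^3. \label{momentum}
\end{align}
Here $n_\sigma$ is the density, $u_\sigma$ the velocity, and $m_\sigma>0$ the mass. The charges have been scaled to $\pm1$. The constant $\theta_\sigma\ge0$ plays the role of a temperature, the pressure being $\theta_\sigma n_\sigma^2/2$, and the plasma is \emph{cold} if $\theta_+=\theta_-=0$. With $\rho=n_+-n_-$ and $J=n_+u_+-n_-u_-$, we close the system in either of two ways:
\begin{itemize}
\item \emph{Euler-Maxwell:} $\partial_tB+\curl E=0$, \ $\partial_tE-\curl B=-J$, \ $\diver B=0$, \ $\diver E=\rho$;
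\item \emph{Euler-Poisson:} $B=0$, \ $\curl E=0$, \ $\diver E=\rho$.
\end{itemize}
The flow is \emph{irrotational} if
\begin{equation}\label{irrotational}
m_\sigma\curl u_\sigma+\sigma B=0 \qquad\text{for } \sigma=\pm.
\end{equation}
This holds for any plasma which starts from rest with no magnetic field. We ask whether a cold irrotational disturbance can remain smooth for all time.

Throughout we write
$$ \kappa_\sigma=\tfrac12 m_\sigma\lvert u_\sigma\rvert^2, \qquad h_\sigma=\theta_\sigma(n_\sigma-1), $$
and $\kappa=\kappa_++\kappa_-$, $h=h_++h_-$, $\theta=\theta_++\theta_-$, $M=m_++m_-$. A \emph{classical solution} on an interval $I\ni0$ is a $C^1$ solution on $I\times\R^3$ with $n_\sigma>0$, such that $n_\sigma$ and $u_\sigma$ are bounded on compact time intervals and $u_\sigma,E,B,h_\sigma\in C(I;L^2)$. We always assume that the plasma initially fills space:
\begin{equation}\label{lowerdensity}
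n_\sigma(0,x)\ge n_*>0.
\end{equation}
In the cold case the background density need not be uniform. The energy
\begin{equation}\label{energy}
\En=\int_{\R^3}\sum_\sigma\Big(n_\sigma\kappa_\sigma+\tfrac12\theta_\sigma(n_\sigma-1)^2\Big)+\tfrac12\lvert E\rvert^2+\tfrac12\lvert B\rvert^2\,dx
\end{equation}
is conserved. It vanishes only for an \emph{equilibrium}, that is, a neutral plasma at rest with no field.

When there is some pressure, dispersion can prevent singularities. Guo-Ionescu-Pausader~\cite{GIP} proved global existence for small, localized, irrotational data for both of the systems above, with $\theta_\pm>0$ and the parameters in a physical range. Ertzbischoff-Jurja-Widmayer~\cite{EJW} recently proved global existence for small irrotational data when the ions are cold and the electrons obey the Boltzmann relation. Breakdown results for such models, as in Guo-Tahvildar-Zadeh~\cite{GTZ} or Bae-Choi-Kwon~\cite{BCK}, concern particular classes of data.

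When the electrons are cold, the mathematical theory has concentrated on immobile ions. In one dimension with a uniform background there is then a critical threshold, below which the oscillations stay smooth forever; see Dawson~\cite{Dawson} and Engelberg-Liu-Tadmor~\cite{ELT}. Rozanova studied breakdown for radial solutions~\cite{Rozanovaradial} and for a nonuniform one-dimensional background~\cite{Rozanovadoping}. These arguments rest on closed ODEs along particle paths, which are lost once the ions move. Sengupta and Kaw~\cite{SK} found, by one-dimensional simulations and a third-order expansion, that ion motion removes the threshold, so that oscillations of any amplitude break. We are not aware of a proof of this even in one dimension. In higher dimensions, Bae-Kawagoe~\cite{BK} ruled out solitary waves for the two-species Euler-Poisson system, by a method which they note does not cover two cold species.

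Our argument follows a single scalar. By \eqref{irrotational} the field $m_+u_++m_-u_-$ is curl-free, so at time zero there is a unique function $\psi_0$ with
\begin{equation}\label{psizero}
\nabla\psi_0=m_+u_+(0,\cdot)+m_-u_-(0,\cdot),\qquad \psi_0\in L^6(\R^3).
\end{equation}
The electromagnetic forces cancel in this sum, and in a cold plasma its potential $\psi$ evolves by $\partial_t\psi=-\kappa$. If $\psi$ is ever negative at one point, then it becomes negative on a ball of radius comparable to $\sqrt T$ by time $T$. This forces $\int_0^T\!\int\kappa\,dx\,dt$ to grow at least like $T^{3/2}$. The energy does not immediately forbid such growth, since it controls only $n_\sigma\kappa_\sigma$, and the densities may become very small. We get around this by pairing the solution with itself at a different time, which shows that the integral grows at most linearly. Hence a global solution has $\psi\ge0$ for all time, and this turns out to be very restrictive.

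\begin{theorem}\label{mainthm}
Consider an irrotational classical solution of the cold Euler-Maxwell or Euler-Poisson system with $\En>0$.
\begin{enumerate}
\item[(a)] If the initial velocities have compact support, or more generally if $\psi_0$ does, then the solution cannot exist for all $t\ge0$.
\item[(b)] With no support assumption, the solution cannot exist for all $t\in\R$.
\item[(c)] If the solution exists for all $t\ge0$, then
\begin{equation}\label{exactbalance}
\psi_0(x)=\int_0^\infty\kappa(t,x)\,dt\qquad\text{for every }x\in\R^3.
\end{equation}
In particular there is breakdown in the future whenever $\psi_0$ is negative somewhere.
\end{enumerate}
\end{theorem}

For example, part (a) applies to a plasma at rest with $B=0$ and any nonzero electric field in $L^2$. It also applies to any wave packet with $m_+u_++m_-u_-=0$, whether electrostatic or electromagnetic. For comparison, in a neutral gas the blow-up theorem of Sideris~\cite{Sideris} needs sign conditions on the data, and the theorem of Klainerman-Wang-Yang-Yu~\cite{KWYY}, which removes them for irrotational flow, needs the data to be small.

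When $\psi_0$ takes a negative value we can estimate the lifespan, and the estimate survives a small pressure.

\begin{theorem}\label{lifespanthm}
There is a constant $C$, depending only on $m_\pm$ and $n_*$, with the following property. Suppose irrotational data satisfy $\psi_0(x_0)=-c<0$ at some point, and set
$$ T_0=C\,\En^2/c^5. $$
If $0\le\theta\le c/(4T_0)$, then neither system has a classical solution on $[0,T_0]$ with these data.
\end{theorem}

For a fixed profile of amplitude $\varepsilon$, with $\psi_0$ negative somewhere, this gives breakdown by time $O(1/\varepsilon)$ whenever $\theta$ is below a fixed multiple of $\varepsilon^2$. Thus the smallness threshold in \cite{GIP} must shrink at least as fast as $\sqrt\theta$ when $\theta\to0$.

Both theorems are nonexistence statements, and they use no local existence theory. Local solutions in our class come from the usual energy method when $\theta_\pm>0$ (see \cite{Kato}) and for the cold Euler-Poisson system, and from the Cauchy-Kovalevskaya theorem for analytic data in every case. The proofs do not describe the singularity.

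Section \ref{sectionbackground} collects the basic identities. Section \ref{sectionspecial} treats two simple classes of solutions: neutral flows, which show that Theorem \ref{lifespanthm} is of optimal order, and planar oscillations, for which we prove the prediction of \cite{SK} directly. Section \ref{sectiontwotime} derives the conservation law in two time variables and the resulting bound on $\kappa$. Section \ref{sectionpotential} uses this bound to control the sign of $\psi$, and Section \ref{sectionproofs} completes the proofs. Section \ref{sectionoutlook} describes what remains open.

\section{Background}\label{sectionbackground}

Condition \eqref{irrotational} needs to be assumed only at $t=0$. Indeed by \eqref{momentum} and Faraday's law, the circulation of $m_\sigma u_\sigma$ around a loop moving with $u_\sigma$, plus $\sigma$ times the magnetic flux through the loop, is constant in time. This is Kelvin's theorem.

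\begin{proposition}\label{potentialprop}
An irrotational classical solution satisfies
\begin{equation}\label{bernoulli}
m_\sigma\partial_tu_\sigma+\nabla(\kappa_\sigma+h_\sigma)=\sigma E.
\end{equation}
The $C^1$ function
\begin{equation}\label{psidef}
\psi(t,x)=\psi_0(x)-\int_0^t(\kappa+h)(\tau,x)\,d\tau
\end{equation}
satisfies $\nabla\psi=m_+u_++m_-u_-$ for all $t$. Moreover $\lVert\psi_0\rVert_{L^6}\le C_1\sqrt{\En}$, where $C_1$ depends only on $M$ and $n_*$.
\end{proposition}

\begin{proof}
Insert $u\cdot\nabla u=\frac12\nabla\lvert u\rvert^2-u\times\curl u$ into \eqref{momentum}. The cross products cancel by \eqref{irrotational}, leaving \eqref{bernoulli}. Adding the two equations \eqref{bernoulli} gives
$$\partial_t(m_+u_++m_-u_-)=-\nabla(\kappa+h),$$
which proves the formula for $\nabla\psi$. Finally $\lvert\nabla\psi_0\rvert^2\le2M\kappa(0,\cdot)$, so that $\lVert\nabla\psi_0\rVert_{L^2}^2\le2M\En/n_*$ by \eqref{lowerdensity}. The Sobolev inequality gives both the normalization in \eqref{psizero} and the stated bound.
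\end{proof}

To handle the two systems together, set
$$ Z=\partial_tE+J-\curl B. $$
Faraday's law $\partial_tB+\curl E=0$ holds in both cases. We write $\langle\cdot,\cdot\rangle$ and $\lVert\cdot\rVert$ for the inner product and norm of $L^2(\R^3)$.

\begin{lemma}\label{amperelemma}
For a classical solution, $Z\in C(I;L^2)$, and $\langle Z(s),E(t)\rangle=0$ for all $s,t\in I$.
\end{lemma}

\begin{proof}
For Euler-Maxwell we have $Z=0$. For Euler-Poisson, let $\Pi$ be the orthogonal projection of $L^2$ onto curl-free fields, whose kernel consists of the divergence-free fields. We have $J\in C(I;L^2)$, and by \eqref{mass} the field $E(t)-E(0)+\int_0^tJ\,d\tau$ is divergence-free. Applying $\Pi$ gives $E(t)-E(0)=-\int_0^t\Pi J\,d\tau$. Hence $Z=J-\Pi J$, which is orthogonal to every curl-free field.
\end{proof}

From now on $\chi_L(x)=\chi(x/L)$, where $\chi$ is a smooth compactly supported function equal to $1$ near the origin.

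\begin{proposition}\label{energyprop}
The energy \eqref{energy} of an irrotational classical solution is constant.
\end{proposition}

\begin{proof}
Let $e$ be the integrand in \eqref{energy}. Equations \eqref{mass} and \eqref{bernoulli} give
$$ \partial_te+\diver\Big(\sum_\sigma n_\sigma u_\sigma(\kappa_\sigma+h_\sigma)+E\times B\Big)=Z\cdot E. $$
The flux is bounded in $L^1$ on compact time intervals. Multiply by $\chi_L$, integrate, let $L\to\infty$, and use Lemma \ref{amperelemma}.
\end{proof}

\section{Neutral flows and planar oscillations}\label{sectionspecial}

The simplest cold solutions carry no charge or current. Take $n_\pm=1$, $E=B=0$ and $u_\pm=\nabla f$ initially, where $f\in C_c^\infty(\R^3)$ is negative somewhere. Both fluids then follow the straight lines $x+t\nabla f(x)$, and $\psi_0=Mf$. The solution is classical until the Jacobian $\det(\mathrm{Id}+tD^2f)$ first vanishes.

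If $f$ is replaced by $\varepsilon\lambda f(x/\lambda)$, this time is multiplied by $\lambda/\varepsilon$. The energy is multiplied by $\varepsilon^2\lambda^3$ and $\min\psi_0$ by $\varepsilon\lambda$, so $\En^2/c^5$ is also multiplied by $\lambda/\varepsilon$. The bound in Theorem \ref{lifespanthm} is therefore of the correct order in both $\En$ and $c$.

Next we consider cold planar oscillations, which satisfy
\begin{equation}\label{planar}
\partial_tn_\sigma+\partial_x(n_\sigma u_\sigma)=0,\qquad m_\sigma(\partial_tu_\sigma+u_\sigma\partial_xu_\sigma)=\sigma E,\qquad \partial_xE=\rho,\qquad \partial_tE=-J.
\end{equation}
These have infinite energy in $\R^3$, so Theorem \ref{mainthm} does not apply. The basic example is the standing wave
$$ n_+=1,\qquad n_-=1+A\cos kx,\qquad u_\pm=0,\qquad E=-(A/k)\sin kx $$
at $t=0$, with $0<A<1$. With immobile ions it stays smooth when $A<\frac12$. The next result, applied with $x_1=0$ and $x_2=\pi/k$, shows that it breaks for every $A$ and every finite mass ratio, as predicted in \cite{SK}. The key identity \eqref{GPSidentity} is a fluid version of one found by Glassey-Pankavich-Schaeffer~\cite{GPS} for the two-species Vlasov-Poisson system.

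\begin{theorem}\label{planarthm}
Suppose that at $t=0$ the functions $u_+$, $u_-$ and $E$ all vanish at two points $x_1<x_2$, but do not all vanish identically on $[x_1,x_2]$. Then \eqref{planar} has no $C^1$ solution on $[0,\infty)\times[x_1,x_2]$ with these data and $n_\sigma>0$.
\end{theorem}

\begin{proof}
Suppose it does. At each fixed $x$, the triple $(u_+,u_-,E)$ solves a homogeneous linear ODE in time, with coefficients built from $\partial_xu_\sigma$ and $n_\sigma$. It therefore vanishes at $x_1$ and $x_2$ for all time. All spatial integrals in this proof are over $[x_1,x_2]$. Let $K=\sum_\sigma\int n_\sigma\kappa_\sigma\,dx$ and $U=\frac12\int E^2\,dx$. Then $H=K+U$ is a positive constant.

Define $a_\sigma(t,x)=\int_{x_1}^xn_\sigma(t,y)\,dy$. Then $\partial_ta_\sigma+u_\sigma\partial_xa_\sigma=0$ and $E=a_+-a_-$. Also $0\le a_\sigma\le N$, where $N=a_\pm(t,x_2)$ is constant. An integration by parts gives
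\begin{equation}\label{GPSidentity}
\frac{d}{dt}\sum_\sigma\int m_\sigma a_\sigma n_\sigma u_\sigma\,dx=\frac12\int E\,\partial_x\big(E(a_++a_-)\big)\,dx=\frac14\int E^2(n_++n_-)\,dx.
\end{equation}
Since $\sum_\sigma\int m_\sigma n_\sigma\lvert u_\sigma\rvert\,dx\le\sqrt{2MNH}$, the quantity being differentiated is bounded. The right side of \eqref{GPSidentity} is thus integrable over $t\in[0,\infty)$. Now
$$ \sup_x\lvert E\rvert^3\le3\int E^2\lvert\partial_xE\rvert\,dx\le3\int E^2(n_++n_-)\,dx, $$
so H\"older's inequality gives $\int_0^TU\,dt=O(T^{1/3})$. On the other hand
$$ \frac{d}{dt}\sum_\sigma\int m_\sigma x\,n_\sigma u_\sigma\,dx=2K+\int xE\,\partial_xE\,dx=2H-3U, $$
and again the quantity being differentiated is bounded. Integrating over $[0,T]$ gives $2HT=O(T^{1/3})$, which is impossible.
\end{proof}

Some hypothesis of this kind is needed, since spatially uniform oscillations solve \eqref{planar} for all time. The proof depends on the ordering of particles on a line, and in three dimensions we need a different identity.

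\section{A conservation law in two time variables}\label{sectiontwotime}

Fix an irrotational classical solution on $I$. It is convenient to group the potential energy terms into the vector
$$ W=\big(E,\ \sqrt{\theta_+}\,(n_+-1),\ \sqrt{\theta_-}\,(n_--1)\big). $$
With $K=\sum_\sigma\int n_\sigma\kappa_\sigma\,dx$, we then have
\begin{equation}\label{energysplit}
\En=K(t)+\tfrac12\lVert W(t)\rVert^2+\tfrac12\lVert B(t)\rVert^2.
\end{equation}
For two times $s,t\in I$, define
\begin{align}
P(s,t)&=\sum_\sigma\int m_\sigma n_\sigma(s)\,u_\sigma(s)\cdot u_\sigma(t)\,dx+\langle B(s),B(t)\rangle,\label{Pdef}\\
Q(s,t)&=\sum_\sigma\int n_\sigma(s)\,\kappa_\sigma(t)\,dx+\langle W(s),W(t)\rangle.\label{Qdef}
\end{align}
All the factors are evaluated at the same point $x$.

\begin{theorem}\label{closedthm}
The integral of the one-form $P\,ds-Q\,dt$ around the boundary of any triangle in $I\times I$ is zero.
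\end{theorem}

\begin{proof}
Let $p(s,t,x)$ and $q(s,t,x)$ be the spatial integrands of $P$ and $Q$. By \eqref{bernoulli} and Faraday's law at time $t$,
$$ \partial_tp=J(s)\cdot E(t)-\sum_\sigma(n_\sigma u_\sigma)(s)\cdot\nabla(\kappa_\sigma+h_\sigma)(t)-B(s)\cdot\curl E(t). $$
By \eqref{mass} and the definition of $Z$ at time $s$,
$$ \partial_sq=-\sum_\sigma\diver(n_\sigma u_\sigma)(s)\,(\kappa_\sigma+h_\sigma)(t)+\big(Z-J+\curl B\big)(s)\cdot E(t). $$
The terms containing $J$ cancel in the sum, and we obtain
\begin{equation}\label{localtwotime}
\partial_tp+\partial_sq+\diver F=Z(s)\cdot E(t),
\end{equation}
where
$$ F=\sum_\sigma(n_\sigma u_\sigma)(s)\,(\kappa_\sigma+h_\sigma)(t)+E(t)\times B(s). $$
By the definition of a classical solution, $p$, $q$, $F$ and $Z(s)\cdot E(t)$ are bounded in $L^1(\R^3)$, uniformly on compact subsets of $I\times I$.

The functions $P_L=\int\chi_Lp\,dx$ and $Q_L=\int\chi_Lq\,dx$ are $C^1$, and \eqref{localtwotime} gives
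$$ \partial_tP_L+\partial_sQ_L=\int\nabla\chi_L\cdot F\,dx+\int\chi_L\,Z(s)\cdot E(t)\,dx. $$
On the triangle the right side is uniformly bounded for $L\ge1$, and by Lemma \ref{amperelemma} it tends to zero pointwise as $L\to\infty$. Apply Green's theorem to $P_L\,ds-Q_L\,dt$, and pass to the limit by dominated convergence.
\end{proof}

On the edge $s=0$, the function $Q$ weighs the kinetic energy at time $t$ by the \emph{initial} density, for which we have the lower bound \eqref{lowerdensity}. We can estimate this edge by completing it to a triangle whose other two sides are controlled by the energy.

\begin{corollary}\label{velocitycor}
If the solution exists on $[0,2T]$, then
\begin{equation}\label{velocitybound}
\int_0^T\!\!\int_{\R^3}\kappa(t,x)\,dx\,dt\le\frac{12\,\En T}{n_*}.
\end{equation}
\end{corollary}

\begin{proof}
Use the triangle with vertices $(s,t)=(0,0)$, $(0,T)$ and $(2T,2T)$. On the side joining the last two vertices we have $s=2t-2T$. Theorem \ref{closedthm} therefore gives
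\begin{equation}\label{triangle}
\int_0^TQ(0,t)\,dt=\int_T^{2T}(2P-Q)(2t-2T,t)\,dt+\int_0^{2T}(Q-P)(t,t)\,dt.
\end{equation}
For any vectors $a$ and $b$ we have $2a\cdot b-\frac12\lvert b\rvert^2\le2\lvert a\rvert^2$. Take $a=u_\sigma(s)$ and $b=u_\sigma(t)$, and multiply by $m_\sigma n_\sigma(s)$. Together with \eqref{energysplit} this shows that for all $s$ and $t$,
$$ (2P-Q)(s,t)\le\Big(4K(s)+\lVert B(s)\rVert^2+\tfrac12\lVert W(s)\rVert^2\Big)+\Big(\lVert B(t)\rVert^2+\tfrac12\lVert W(t)\rVert^2\Big)\le6\En. $$
On the diagonal,
$$ (Q-P)(t,t)=\lVert W(t)\rVert^2-K(t)-\lVert B(t)\rVert^2\le2\En. $$
Hence the right side of \eqref{triangle} is at most $10\,\En T$. Finally \eqref{lowerdensity} gives
$$ n_*\int\kappa(t,x)\,dx\le Q(0,t)-\langle W(0),W(t)\rangle\le Q(0,t)+2\En, $$
and integrating over $[0,T]$ proves \eqref{velocitybound}.
\end{proof}

\begin{remark}
Corollary \ref{velocitycor} expresses a principle of least action. A smooth potential flow minimizes its action in the given fields, and the excess action of any competitor is the weighted mean square difference of the two velocity fields. This is the same computation as in the optimal transport theory of Benamou-Brenier~\cite{BB}. Our competitor stands still until time $T$ and then repeats the true motion at double speed, so its fields and its kinetic energy are automatically controlled by $\En$. The use of two copies of the time variable recalls Kruzhkov's method~\cite{Kruzhkov}.
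\end{remark}

\section{The sign of the potential}\label{sectionpotential}

We continue with an irrotational classical solution, and let $\psi$ be given by \eqref{psidef}. The first lemma is the elementary half of the Hopf-Lax formula; compare \cite[\S3.3]{Evans}.

\begin{lemma}\label{hopflaxlemma}
For times $t_0<t_1$ in $I$ and any $x_0,x_1\in\R^3$,
$$ \psi(t_1,x_1)\le\psi(t_0,x_0)+\frac{M\lvert x_1-x_0\rvert^2}{2(t_1-t_0)}+\theta\,(t_1-t_0). $$
\end{lemma}

\begin{proof}
Let $v=(x_1-x_0)/(t_1-t_0)$. Since $n_\sigma>0$ we have $h\ge-\theta$, so Proposition \ref{potentialprop} gives
$$ \partial_t\psi+v\cdot\nabla\psi=\sum_\sigma m_\sigma\big(v\cdot u_\sigma-\tfrac12\lvert u_\sigma\rvert^2\big)-h\le\tfrac12M\lvert v\rvert^2+\theta. $$
Integrate along the segment from $(t_0,x_0)$ to $(t_1,x_1)$.
\end{proof}

We now compare this spreading with Corollary \ref{velocitycor}. This is the step which needs three dimensions.

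\begin{lemma}\label{negativelemma}
There is a constant $C_0$, depending only on $M$ and $n_*$, such that the following holds. Suppose the solution exists on $[0,2T]$, that $\psi(t_0,x_0)\le-c<0$ for some $t_0\in[0,T/2]$ and $x_0\in\R^3$, and that $\theta T\le c/8$. Then
$$ T\le C_0\,\En^2/c^5. $$
\end{lemma}

\begin{proof}
Let $D$ be the ball about $x_0$ of radius $R$, where
\begin{equation}\label{Rdef}
R^2=\frac{cT}{8M}.
\end{equation}
Since $T/2\le T-t_0\le T$, Lemma \ref{hopflaxlemma} shows that for $x\in D$,
$$ \psi(T,x)\le-c+\frac{MR^2}{T}+\theta T\le-\frac{3c}{4}. $$
Integrating \eqref{psidef} over $D$ therefore gives
$$ \frac{3c}{4}\lvert D\rvert\le\int_D\lvert\psi_0\rvert\,dx+\int_0^T\!\!\int_D\kappa\,dx\,dt+\int_0^T\!\!\int_Dh\,dx\,dt. $$
The first term on the right is at most $C_1\sqrt\En\,\lvert D\rvert^{5/6}$, by H\"older's inequality and Proposition \ref{potentialprop}. The second is at most $12\,\En T/n_*$, by Corollary \ref{velocitycor}. For the third we use $n_\sigma-1\le\frac12+\frac12(n_\sigma-1)^2$, which bounds it by
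$$\tfrac12\theta T\lvert D\rvert+\En T\le\frac{c}{16}\lvert D\rvert+\En T.$$
Altogether
$$ \frac c2\lvert D\rvert\le C_1\sqrt\En\,\lvert D\rvert^{5/6}+\Big(\frac{12}{n_*}+1\Big)\En T. $$
In particular $\En>0$. Eliminating $T$ by \eqref{Rdef}, we obtain
$$ cR^3\le C_2\Big(\sqrt\En\,R^{5/2}+\frac{\En R^2}{c}\Big), $$
with $C_2$ depending only on $M$ and $n_*$. In terms of $z=c^2R/\En$ this reads $z\le C_2(\sqrt z+1)$, so $z\le(C_2+1)^2$. Since $T=8Mz^2\En^2/c^5$, we may take $C_0=8M(C_2+1)^4$.
\end{proof}

The last ingredient is the classical virial argument, which says that a plasma cannot confine its own energy.

\begin{lemma}\label{viriallemma}
Suppose the plasma is cold, the solution exists on $[0,\infty)$, and for some $R$ we have $u_\pm(t,x)=0$ whenever $\lvert x\rvert\ge R$ and $t\ge0$. Then $\En=0$.
\end{lemma}

\begin{proof}
By \eqref{bernoulli} and \eqref{irrotational}, the fields $E$ and $B$ also vanish for $\lvert x\rvert\ge R$. By \eqref{mass}, the mass $\mu=\sum_\sigma\int_{\lvert x\rvert<R}m_\sigma n_\sigma\,dx$ is constant. For both systems, conservation of momentum takes the form $\partial_tg+\diver S=0$, where
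\begin{align*}
g&=\sum_\sigma m_\sigma n_\sigma u_\sigma+E\times B,\\
S&=\sum_\sigma m_\sigma n_\sigma u_\sigma\otimes u_\sigma+\tfrac12\big(\lvert E\rvert^2+\lvert B\rvert^2\big)\mathrm{Id}-E\otimes E-B\otimes B.
\end{align*}
Both are supported in the ball $\lvert x\rvert\le R$, and so
$$ \frac{d}{dt}\int x\cdot g\,dx=\int\operatorname{tr}S\,dx=2K+\tfrac12\lVert E\rVert^2+\tfrac12\lVert B\rVert^2\ge\En. $$
But the Cauchy-Schwarz inequality gives $\big\lvert\int x\cdot g\,dx\big\rvert\le R\big(\sqrt{2\mu\En}+\En\big)$ for all $t$. These are compatible on $[0,\infty)$ only if $\En=0$.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{lifespanthm}}\label{sectionproofs}

We begin with part (c) of Theorem \ref{mainthm}, from which the other two parts follow.

\begin{proof}[Proof of Theorem \ref{mainthm}(c)]
Suppose a cold solution exists on $[0,\infty)$. If $\psi(t_0,x_0)=-c<0$ at some point, then Lemma \ref{negativelemma} applies to every $T>2t_0$, since $\theta=0$. Its conclusion fails for large $T$. Hence $\psi\ge0$ on $[0,\infty)\times\R^3$.

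Because $\partial_t\psi=-\kappa\le0$, the limit $\psi_\infty(x)=\lim_{t\to\infty}\psi(t,x)$ exists and is nonnegative. For any $y\in\R^3$, Lemma \ref{hopflaxlemma} gives
$$ \psi(t,x)\le\psi_0(y)+\frac{M\lvert x-y\rvert^2}{2t}, $$
so $\psi_\infty(x)\le\inf\psi_0$. This infimum is at most zero because $\psi_0\in L^6$. Thus $\psi_\infty=0$, and \eqref{psidef} becomes \eqref{exactbalance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
If the initial velocities vanish outside a ball, then $\psi_0$ is constant there, and the constant is zero since $\psi_0\in L^6$. So we may assume $\psi_0(x)=0$ for $\lvert x\rvert\ge R$. Suppose the solution exists on $[0,\infty)$. Since $\kappa$ is continuous and nonnegative, \eqref{exactbalance} forces $\kappa(t,x)=0$ for all $t\ge0$ and $\lvert x\rvert\ge R$. Both velocities therefore vanish there, and Lemma \ref{viriallemma} gives $\En=0$, a contradiction.
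\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
Suppose the solution exists on $\R$. The time reversal
$$ (n_\sigma,u_\sigma,E,B)(t,x)\mapsto(n_\sigma,-u_\sigma,E,-B)(-t,x) $$
preserves both systems, along with \eqref{irrotational} and \eqref{lowerdensity}, and it replaces $\psi_0$ by $-\psi_0$. Applying part (c) to the solution and to its reversal gives $\psi_0\ge0$ and $\psi_0\le0$. So $\psi_0=0$, which contradicts part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifespanthm}]
Take $C=4C_0$, and note that $\En>0$ since $\psi_0\neq0$. Suppose there were a classical solution on $[0,T_0]$, and let $T=T_0/2$. Then $\theta T\le c/8$, so Lemma \ref{negativelemma} with $t_0=0$ gives $T\le C_0\En^2/c^5=T/2$, which is false.
\end{proof}

\section{Outlook}\label{sectionoutlook}

Nothing in Sections \ref{sectionbackground} and \ref{sectiontwotime} depends on there being only two species. For any finite number of cold irrotational species satisfying \eqref{lowerdensity}, with charges of both signs, each oppositely charged pair has its own potential $\psi$. The same proof gives \eqref{exactbalance} for every such pair, and hence breakdown for all data with positive energy and compactly supported velocities.

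Theorem \ref{mainthm} leaves one case of the forward problem undecided: $\psi_0$ is nonnegative, does not have compact support, and is consumed exactly as in \eqref{exactbalance}. Such data are unstable. We can add $\varepsilon\nabla f(x-x_0)$ to both velocities, with $f\in C_c^\infty$, $f(0)=-1$ and $\psi_0(x_0)<M\varepsilon$. This preserves the constraints and makes $\psi_0$ negative at $x_0$. For Euler-Maxwell we expect that exceptional global solutions do exist, since an outgoing electromagnetic wave should have $\kappa=O(t^{-3})$, but we have not constructed them. For Euler-Poisson the linear waves do not disperse, and we expect that there are none.

Three other cases need new ideas. In two dimensions the ball in Lemma \ref{negativelemma} has area comparable to $T$, so the two growth rates tie. With vorticity there is no potential $\psi$. For the relativistic equations the analogues of Theorem \ref{closedthm} and Lemma \ref{hopflaxlemma} can be written down, but the competitor in Corollary \ref{velocitycor} may travel faster than light. A replacement for that one estimate is the main thing missing from a relativistic version of Theorem \ref{mainthm}.

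\end{document}
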